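\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ch}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}{\vspace{3 mm}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Universal hypercyclic representations]
{Universal hypercyclic representations by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Glasner and Weiss that one
representation of a group $G$ on a Hilbert space can model, with fully
supported measures, all the free ergodic probability preserving actions of $G$.
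The point is that a generic square integrable function, read along orbits,
yields the model. A single argument treats countable and continuous groups.
It applies to every non-compact, locally compact, second countable group,
and so also settles the case which Glasner and Weiss left open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A representation $g \mapsto S_g$ of a group $G$ by bounded operators on a
separable Banach space $B$ is {\em hypercyclic} if some vector has a dense
orbit. If it preserves an ergodic probability measure of {\em full support},
that is, one which gives positive mass to all nonempty open sets, then almost
every orbit is dense. Glasner and Weiss \cite{GW} discovered that a single
representation can carry such measures of all free isomorphism types.

\begin{defn}[\cite{GW}]
The representation is {\em universal} if each free ergodic probability
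preserving action $\Xb = (X,\mathcal{B},\mu,\{T_g\}_{g \in G})$ is isomorphic
to $(B, Borel(B), \nu, \{S_g\}_{g \in G})$ for some invariant probability
measure $\nu$ of full support.
\end{defn}

As usual, $(X,\mathcal{B})$ is a standard Borel space, the map
$(g,x) \mapsto T_gx$ is Borel, and {\em free} means that almost every point has
trivial stabilizer. An {\em isomorphism} is an equivariant, measure preserving
Borel isomorphism between invariant conull Borel sets.

Universal representations on Hilbert space are obtained in \cite{GW} for three
kinds of non-compact, locally compact, second countable groups:
\begin{enumerate}
\item the discrete ones,
\item the compactly generated ones,
\item increasing unions of compact open subgroups.
\end{enumerate}
The general case is left open there. We prove the following statement, which
contains all three.

\begin{thm}\label{main}
Let $G$ be a countably infinite discrete group or, more generally, any
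non-compact, locally compact, second countable group. Then $G$ has a faithful,
strongly continuous, universal representation on a separable Hilbert space.
\end{thm}

Compact groups have to be excluded, as they tacitly are in \cite{GW}: an
ergodic measure for a continuous action of a compact group lives on one
compact orbit.

We keep the framework of \cite{GW}. The group acts by right translations on
$L_2(G,w)$, where $w$ is built from convolution powers, and a function $f$ on
$X$ gives the equivariant map $\phi_f(x) = \{f(T_gx)\}_{g \in G}$. The idea of
reaching an open set by copying a pattern onto a small part of $X$ is also
theirs. They obtain $f$ from an induction on towers which carries five
hypotheses. They also use an ergodic theorem for random walks, the
Higman--Neumann--Neumann embedding theorem, and the Ornstein--Weiss towers for
continuous groups. Grivaux \cite{G} gave a criterion for the universality of a
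single operator, whose proof avoids the ergodic theorem and refines the
induction. For further universal operators see \cite[Theorem 21.19]{Z}.

The present proof needs neither the induction nor any of these three tools. By
Fubini's theorem $f \mapsto \phi_f$ is an isometry, so we can look for $f$ in
the complete space $L_2(X,\mu)$. There injectivity and full support are both
generic, and can therefore be dealt with separately. The first comes from an
explicit rounding formula, and the second from changing a continuous function
near a compact piece of one orbit.

Some of the ingredients have a long history. Category arguments as a substitute
for inductive coding go back to Burton and Rothstein (see \cite{BKS}), and
Grivaux and Matheron \cite{GM} use category in spaces of measures to find fully
supported ergodic measures for operators. Weights like that of Lemma
\ref{weight}, and their use for embedding actions in Hilbert space, appear in
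\cite{BG, P, dV}. The existence of continuous models for Borel actions, which
we recover in Step 2 below, is classical \cite{V}. Hypercyclic translation
representations for all the groups in Theorem \ref{main} were found by Abakumov
and Kuznetsova \cite{AK}.

The representation is defined in Section \ref{S:rep} and shown to be universal
in Section \ref{S:measure}. Apart from basic measure theory and Baire's
theorem, we use three textbook facts.
\begin{itemize}
\item (Lusin--Souslin, \cite[Corollary 15.2]{K}) A Borel injection between
standard Borel spaces has Borel image and is a Borel isomorphism onto it.
\item (Tietze) A continuous function from a closed subset of a metric space to
$[-M,M]$ extends continuously to the whole space, with values in $[-M,M]$.
\item For a Borel probability measure on a metric space, the bounded continuous
functions are dense in $L_2$.
\end{itemize}

Scalars are real, as in \cite{GW}. The exponent $2$ plays no special role, and
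the same proof works in $L_p(G,w)$ for $1 \le p < \infty$. This includes
$p = 1$, which is excluded in \cite{GW} and was obtained for $G = \Z$ in
\cite{G}.

\section{The weight and the representation}\label{S:rep}

From now on $G$ is as in Theorem \ref{main}.

\begin{lem}\label{weight}
There is a Borel probability measure $w$ on $G$ such that for every compact
$K \subset G$ and some constant $C_K$,
\begin{equation}\label{w}
w * \del_k \le C_K\, w \qquad \text{for all } k \in K.
\end{equation}
\end{lem}

\begin{proof}
Let $\la$ be a right Haar measure. For a nonempty, open, relatively compact set
$V$ write $\la_V = \ch_V \la / \la(V)$. Fix one such $V$, choose
$g_1, g_2, \dots$ with $G = \bigcup_i g_iV$, and put
$$
\rho = \sum_{i=1}^\infty 2^{-i} \del_{g_i}, \qquad
w = \sum_{n=1}^\infty 2^{-n} \rho^{*n} * \la_V .
$$
Finitely many of the sets $g_iV$ cover $VK$, so the density of
$\rho * \la_V = \sum_i 2^{-i} \la_{g_iV}$ has a positive lower bound on $VK$.
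The density of $\la_V * \del_k$ is $\ch_{Vk}/\la(V)$. Hence there is a constant
$D$ with $\la_V * \del_k \le D\, \rho * \la_V$ for all $k \in K$, and then
\[
w * \del_k \le D \sum_{n=1}^\infty 2^{-n} \rho^{*(n+1)} * \la_V \le 2D\, w .
\qedhere
\]
\end{proof}

Fix any probability measure $w$ satisfying (\ref{w}). (The weights of \cite{GW}
are among the possible choices.) By (\ref{w}), right translates of $w$-null
sets are $w$-null, and in particular the support of $w$ is all of $G$. On the
separable Hilbert space $H = L_2(G,w)$, whose norm we denote by $\|\cdot\|$,
define
$$
(S_k \xi)(g) = \xi(gk), \qquad k \in G.
$$

\begin{lem}\label{rep}
The map $k \mapsto S_k$ is a faithful representation of $G$ by bounded
operators on $H$, and $(k,\xi) \mapsto S_k\xi$ is continuous.
\end{lem}

\begin{proof}
For $k$ in a compact set $K$ we have
$\|S_k\xi\|^2 = \int \xi^2 \, d(w * \del_k) \le C_K \|\xi\|^2$, and clearly
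$S_kS_l = S_{kl}$. If $\xi$ is bounded and continuous, then $k \mapsto S_k\xi$
is continuous by dominated convergence. Such $\xi$ are dense and $\|S_k\|$ is
locally bounded, which gives joint continuity. If $k \ne e$, take a bounded
continuous $\xi$ with $\xi(k) \ne \xi(e)$. Then $S_k\xi \ne \xi$ in $H$,
because $w$ has full support.
\end{proof}

Although we shall not need it, hypercyclicity can be seen at once. If $\xi$ and
$\eta$ are bounded with compact support and $k \to \infty$ in $G$, then
$S_k\xi \to 0$ and $S_{k^{-1}}\eta \to 0$, since $w$ is finite. So
$\xi + S_{k^{-1}}\eta$ tends to $\xi$ while its image under $S_k$ tends to
$\eta$. The representation is thus topologically transitive, and by Baire's
theorem it has a dense orbit.

\section{The generic model}\label{S:measure}

In view of Lemma \ref{rep}, Theorem \ref{main} follows from the next result, in
which ergodicity is not assumed.

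\begin{thm}\label{model}
Every free probability preserving action
$\Xb = (X,\mathcal{B},\mu,\allowbreak \{T_g\}_{g \in G})$ is isomorphic to
$(H, Borel(H), \nu, \{S_g\}_{g \in G})$ for some invariant probability measure
$\nu$ of full support.
\end{thm}

\begin{proof}
1.\ {\bf The maps $\phi_f$}:
For a Borel function $f \in L_2(X,\mu)$ and $x \in X$, let $\phi_f(x)$ be the
function $g \mapsto f(T_gx)$. By Fubini's theorem and the invariance of $\mu$,
\begin{equation}\label{iso}
\int_X \|\phi_f(x)\|^2 \, d\mu(x)
= \int_G \int_X f^2(T_gx) \, d\mu(x) \, dw(g) = \|f\|_2^2 .
\end{equation}
So the Borel set $X_f = \{x : \|\phi_f(x)\| < \infty\}$ is conull. Since
$f(T_gT_kx) = f(T_{gk}x)$, this set is invariant, and on it
$\phi_f \circ T_k = S_k \circ \phi_f$. The map $\phi_f : X_f \to H$ is Borel,
because $x \mapsto \|\phi_f(x) - \xi\|$ is Borel for each $\xi \in H$. Hence
$$
\nu_f = (\phi_f)_*\mu
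$$
is an invariant probability measure on $H$. By (\ref{iso}), $f \mapsto \phi_f$
is a linear isometry from $L_2(X,\mu)$ into $L_2(X,\mu;H)$. In particular
$\nu_f$ depends only on the class of $f$.

\br

2.\ {\bf A metric on $X$}:
Fix a Borel injection $h : X \to [0,1]$. The map $\phi_h$ is defined on all of
$X$. It is injective, since for $x \ne y$ the functions $\phi_h(x)$ and
$\phi_h(y)$ differ at every $g$. We give $X$ the separable metric
$$
d(x,y) = \|\phi_h(x) - \phi_h(y)\| .
$$
Its Borel $\sigma$-algebra is $\mathcal{B}$ by the Lusin--Souslin theorem, and
the action of $G$ on $X$ is now continuous by Lemma \ref{rep}.

\br

3.\ {\bf For generic $f$ the map $\phi_f$ is an isomorphism}:
Let $\mathcal{I}_n$ be the set of $f \in L_2(X,\mu)$ such that
$$
\|\psi \circ f - h\|_2 < 2^{-n} \quad
\text{for some Lipschitz function } \psi : \R \to \R .
$$
It is open, as each map $f \mapsto \psi \circ f$ is continuous on $L_2(X,\mu)$.
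It is also dense. Indeed, given $f$ and $\ep > 0$, the function
$$
\hat f = 2\ep \left\lfloor \frac{f}{2\ep} \right\rfloor + \ep h
$$
satisfies $|\hat f - f| \le 2\ep$ and $h = \dist(\hat f/\ep, 2\Z)$, so that
$\hat f \in \mathcal{I}_n$.

Now let $f \in \bigcap_n \mathcal{I}_n$, with corresponding functions $\psi_n$.
Then $\psi_n \circ f \to h$ pointwise on a conull Borel set $X_0$, so $f$ is
injective on $X_0$. The set
$$
X_1 = \{x \in X_f : T_gx \in X_0 \text{ for $w$-a.e. } g\}
$$
is Borel and conull by Fubini's theorem, and it is invariant because right
translates of $w$-null sets are $w$-null. If $x, y \in X_1$ and
$\phi_f(x) = \phi_f(y)$, then for $w$-a.e.\ $g$ the points $T_gx$ and $T_gy$
lie in $X_0$ and $f(T_gx) = f(T_gy)$, whence $x = y$. By the Lusin--Souslin
theorem, the restriction of $\phi_f$ to $X_1$ is an isomorphism of $\Xb$ with
$(H, Borel(H), \nu_f, \{S_g\}_{g \in G})$.

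\br

4.\ {\bf For generic $f$ the measure $\nu_f$ charges a given open set}:
Let $U \subset H$ be open and nonempty. We claim that
$$
\mathcal{O}_U = \{f \in L_2(X,\mu) : \nu_f(U) > 0\}
$$
is open and dense. If $f_n \to f$ and $f_n \notin \mathcal{O}_U$, then by
(\ref{iso}) a subsequence of $\phi_{f_n}$ converges a.e.\ to $\phi_f$. As
$H \setminus U$ is closed, $f \notin \mathcal{O}_U$. Thus $\mathcal{O}_U$ is
open.

For density it suffices to approximate a bounded continuous function $f$ on
$X$. Let $\ep > 0$. Choose a bounded continuous function $\xi$ on $G$ and
$r > 0$ such that $U$ contains the open ball of radius $r$ about $\xi$. Let $M$
bound both $|f|$ and $|\xi|$, and take a compact $K \subset G$ with
$$
4M^2\, w(G \setminus K) < r^2 .
$$
Since $X$ is separable, the support of $\mu$ is conull, so it contains a point
$x_0$ with trivial stabilizer. The map $k \mapsto T_kx_0$ is a homeomorphism of
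$K$ onto a compact set $L \subset X$.

We have $\mu(L) = 0$. Indeed, as $G$ is not compact, there are $t_1, t_2, \dots$
in $G$ with $t_n \notin \bigcup_{i<n} t_iKK^{-1}$. The sets $t_nK$ are pairwise
disjoint, hence so are the sets $T_{t_n}L$, and these all have measure
$\mu(L)$. We can therefore choose an open set $W \supset L$ with
$\mu(W) < \ep$.

The closed sets $L$ and $X \setminus W$ are disjoint, so Tietze's theorem gives
a continuous $\hat f : X \to [-M,M]$ with
$$
\hat f(T_kx_0) = \xi(k) \ \text{ for } k \in K,
\qquad \hat f = f \ \text{ on } X \setminus W .
$$
Then
$$
\|\hat f - f\|_2^2 \le 4M^2\ep
\qquad \text{and} \qquad
\|\phi_{\hat f}(x_0) - \xi\|^2 \le 4M^2\, w(G \setminus K) < r^2 .
$$
In particular $\phi_{\hat f}(x_0) \in U$. The map $\phi_{\hat f} : X \to H$ is
continuous by dominated convergence, so $\phi_{\hat f}^{-1}(U)$ is a
neighborhood of $x_0$. It has positive measure because $x_0$ is in the support
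of $\mu$. Thus $\hat f \in \mathcal{O}_U$, and since $M$ does not depend on
$\ep$, the claim is proved.

\br

5.\ {\bf Conclusion}:
Let $U_1, U_2, \dots$ be a base of nonempty open sets for $H$. By Baire's
theorem in $L_2(X,\mu)$ there is a function
$$
f \in \bigcap_{n=1}^\infty \left( \mathcal{I}_n \cap \mathcal{O}_{U_n} \right).
$$
The measure $\nu = \nu_f$ has full support, and by Step 3 the map $\phi_f$ is
the required isomorphism.
\end{proof}

\end{document}
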